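\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}

\title[The sharp range for local maximal operators]{The sharp range for local maximal operators on fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local maximal operator, fractional Sobolev space, Besov space, sharp exponent}
\subjclass[2020]{42B25, 46E35}

\begin{document}

\begin{abstract}
We find all exponents for which the local maximal operator $M_G$ of an open set $G\subset\R^n$ is bounded with respect to the seminorm of $W^{s,p}(G)$, $0<s<1$. For every non-empty $G$, this happens if and only if
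\[
p>\max\Big\{\frac{n}{n+s},\,1-\frac1{2n}\Big\}\,.
\]
The case $p>1$ is due to Luiro and V\"ah\"akangas. As applications, we obtain continuity and Besov space estimates for $M_G$ when $p\le 1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\emptyset\ne G\subset\R^n$ be open and write $d(x)=\dist(x,\R^n\setminus G)$, so that $d\equiv\infty$ if $G=\R^n$. The local Hardy--Littlewood maximal function of a measurable function $f$ on $G$ is
\[
M_Gf(x)=\sup_{0<r<d(x)}\fint_{B(x,r)}|f(y)|\,dy\,,\qquad x\in G\,.
\]
We abbreviate $M=M_{\R^n}$. For $p>1$, the action of these operators on $W^{1,p}$ was described by Kinnunen \cite{K} and by Kinnunen and Lindqvist \cite{KL}. Triebel--Lizorkin spaces of fractional order were treated by Korry \cite{Ko} and Luiro \cite{Lu}. The closest predecessor of this paper is \cite[Theorem 1.1]{LV}, where Luiro and V\"ah\"akangas prove that
\begin{equation}\label{e.main}
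\int_G\int_G\frac{|M_Gf(x)-M_Gf(y)|^p}{|x-y|^{n+sp}}\,dy\,dx
\le C\int_G\int_G\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\,dx
\end{equation}
with $C=C(n,p,s)$, for every open $G\subsetneq\R^n$, $0<s<1$, $1<p<\infty$ and $f\in L^p(G)$. They added weights and more general restrictions on the radii in \cite{LV2}, again for $p>1$.

These arguments rest on the maximal theorem in $L^p$, which is false for $p\le1$. The results known beyond this point concern first order spaces on $\R^n$. P\'erez, Picon, Saari and Sousa \cite{PPSS} showed that maximal operators with smooth kernels are bounded on the Hardy--Sobolev space $\dot H^{1,p}$ for $p>n/(n+1)$; their method does not cover averages over balls. The estimate $\|\nabla Mf\|_1\le C\|\nabla f\|_1$, asked for by Haj{\l}asz and Onninen \cite{HO}, was proved by Kurka \cite{Ku} for $n=1$, and in recent preprints by OpenAI \cite{O} for $n=2$ and by Long \cite{Lo} for $n\ge2$. We have not found \eqref{e.main} in the literature for any $p\le1$, even when $G=\R^n$.

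It is therefore natural to ask for which $p>0$ inequality \eqref{e.main} holds, and whether the answer depends on $G$. Our main result settles both questions. Put
\[
p_0(n,s)=\max\Big\{\frac{n}{n+s},\,1-\frac1{2n}\Big\}<1\,.
\]

\begin{theorem}\label{t.main}
Let $\emptyset\ne G\subset\R^n$ be an open set, $0<s<1$ and $0<p<\infty$. The following conditions are equivalent.
\begin{itemize}
\item[(A)] $p>p_0(n,s)$.
\item[(B)] For every $f\in W^{s,p}(G)$, the function $M_Gf$ is finite almost everywhere and \eqref{e.main} holds with $C=C(n,p,s)$.
\item[(C)] There is a constant $C$ such that \eqref{e.main} holds for all non-negative $f\in C_c^\infty(G)$.
\end{itemize}
\end{theorem}

In particular, \eqref{e.main} holds for $p=1$ on every open set, and it fails for $p=p_0(n,s)$ on every open set. The number $n/(n+s)$ comes from the decay of the maximal function of a single bump, like the threshold in \cite{PPSS}. The number $1-1/(2n)$ is the larger one when $s>n/(2n-1)$, and it comes from spheres that pass through two small bumps at once.

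For $p\le1$ we prove a stronger statement, in which the seminorm on the left is taken over the whole space.

\begin{theorem}\label{t.strong}
Let $\emptyset\ne G\subset\R^n$ be an open set, $0<s<1$ and $p_0(n,s)<p\le1$. If $f\in W^{s,p}(G)$, then $M_Gf$ is finite almost everywhere, and the function $v=M_Gf-|f|$, extended by zero outside $G$, satisfies
\[
\int_G\frac{v(x)^p}{d(x)^{sp}}\,dx+|v|^p_{W^{s,p}(\R^n)}\le C(n,p,s)\,|f|^p_{W^{s,p}(G)}\,.
\]
\end{theorem}

Let us describe the proof. By a one-sided form of Marchaud's classical inequality, it is enough to bound $2M_Gf(x)-M_Gf(x+h)-M_Gf(x-h)$ from above. We thus compare a ball centred at $x$ with two balls centred at $x\pm h$. We choose these so that the three spheres have the same intersection with a hyperplane orthogonal to $h$. After decomposing $f$ into bumps, we place the hyperplane so that the bumps on its two sides cause equal errors. The square of the total error is then a sum over \emph{pairs} of bumps, and a pair matters only if its members are almost equidistant from $x$. This gains a factor $|h|^{1/2}$. The restriction $r<d(x)$ may forbid the best hyperplane, and the resulting loss is controlled by the concavity of $d(x)^2-|x|^2$.

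Almost equidistant pairs are also counted in the concentration estimates of \cite{Lo}, a paper that builds on \cite{O}. We use no results from these preprints. Conversely, our constants are not uniform as $s\to1$, so we do not recover their gradient bound.

Section \ref{s.notation} contains the notation and two auxiliary lemmas. Theorem \ref{t.strong} is proved in Section \ref{s.upper}. The counterexamples that complete Theorem \ref{t.main} are constructed in Section \ref{s.lower}. In Section \ref{s.app} we apply our estimates to the full $W^{s,p}$-norm, to continuity, and to Besov spaces.

\section{Notation and preliminaries}\label{s.notation}

\subsection*{Notation}
Balls are open, and $cB$ is the ball concentric with $B$ and having $c$ times its radius. For an open set $U$, $0<s<1$ and $0<p<\infty$, we write
\[
|f|_{W^{s,p}(U)}^p=\int_U\int_U\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\,dx\,.
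\]
The space $W^{s,p}(U)$ consists of those $f\in L^p(U)$ for which this is finite. Note that $W^{s,p}(U)\subset W^{t,p}(U)$ if $0<t<s$. We write $u_\pm=\max\{\pm u,0\}$ and
\[
A_rf(x)=\fint_{B(x,r)}f\,,\qquad D_hu(x)=2u(x)-u(x+h)-u(x-h)\,.
\]
Constants implied by $\lesssim$ and $\simeq$ depend only on $n$ and the exponents, unless stated otherwise. For $p\le1$ we often use the inequality $(\sum c_i)^p\le\sum c_i^p$, where $c_i\ge0$.

\subsection*{A decomposition into bumps}
The next lemma uses a standard discrete convolution in which mean values are replaced by other constants; compare \cite{HKT,Z}.

\begin{lemma}\label{l.atoms}
Let $0<t<1$, $0<p\le1$ and $\beta=tp-n(1-p)>0$. Let $U\subset B(0,4)$ be a non-empty union of balls with radii at least $1/2$, and let $f\in W^{t,p}(U)$. Then $f=c+\sum_ia_i$ in $L^1(U)$, where $c$ is a constant, $a_i\in C_c^\infty(B(z_i,\rho_i))$, $|z_i|<5$, $0<\rho_i\le1$, and
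\begin{equation}\label{e.atoms}
|a_i|+\rho_i|\nabla a_i|\le m_i\rho_i^{-n}\,,\qquad
\sum_im_i^p\rho_i^{-\beta}\lesssim|f|^p_{W^{t,p}(U)}\,.
\end{equation}
Moreover,
\begin{equation}\label{e.poincare}
\Big(\int_U|f-c|\Big)^p+\int_U|f-c|^p\lesssim|f|^p_{W^{t,p}(U)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0\le\varphi\in C_c^\infty(B(0,1))$ whose translates by the lattice $n^{-1}\Z^n$ sum to one. For $k\ge0$, let $\mathcal B_k$ consist of the balls $B=B(2^{-k}z,2^{-k})$, $z\in n^{-1}\Z^n$, that meet $U$, and put $\varphi_B(y)=\varphi(2^ky-z)$. The assumption on $U$ gives $|2B\cap U|\simeq2^{-kn}$. Write
\[
\mathcal O(E)=\int_{E\cap U}\int_{E\cap U}|f(x)-f(y)|^p\,dy\,dx\,.
\]
By Fubini's theorem, there are constants $c$ and $c_B$ with
\[
\int_U|f-c|^p\lesssim\mathcal O(U)\,,\qquad\int_{2B\cap U}|f-c_B|^p\lesssim2^{kn}\mathcal O(2B)\,.
\]
If $B\in\mathcal B_k$ meets $B'\in\mathcal B_{k+1}$, then $2B'\subset3B$. Inserting $f(x)$ and $f(y)$ between $c_B$ and $c_{B'}$, and averaging over $x\in2B\cap U$ and $y\in2B'\cap U$, we get $|c_B-c_{B'}|^p\lesssim2^{2kn}\mathcal O(3B)$. Likewise $|c_B-c|^p\lesssim\mathcal O(U)$ for $B\in\mathcal B_0$.

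Put $f_k=\sum_{B\in\mathcal B_k}c_B\varphi_B$. On $U$ we have
\[
f_0-c=\sum_{B\in\mathcal B_0}(c_B-c)\varphi_B\,,\qquad
f_{k+1}-f_k=\sum_{B\in\mathcal B_k}\sum_{B'\in\mathcal B_{k+1}}(c_{B'}-c_B)\varphi_B\varphi_{B'}\,.
\]
Let the $a_i$ be the non-zero terms of these sums, with $B(z_i,\rho_i)=B$. We may take $m_i$ to be $C(n)\rho_i^n$ times the modulus of the coefficient. Since $np-\beta=n-tp$, and the balls $3B$, $B\in\mathcal B_k$, have bounded overlap,
\[
\sum_im_i^p\rho_i^{-\beta}\lesssim\mathcal O(U)+\sum_{k\ge0}2^{k(n+tp)}\sum_{B\in\mathcal B_k}\mathcal O(3B)\lesssim|f|^p_{W^{t,p}(U)}\,.
\]
In particular $\sum\|a_i\|_1\lesssim(\sum m_i^p)^{1/p}\lesssim|f|_{W^{t,p}(U)}$, so the series converges in $L^1$. Its sum on $U$ is $f-c$, because
\[
\int_U|f-f_k|^p\lesssim2^{kn}\sum_{B\in\mathcal B_k}\mathcal O(2B)\lesssim2^{-ktp}|f|^p_{W^{t,p}(U)}\,.
\]
Inequality \eqref{e.poincare} follows from this and the choice of $c$.
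\end{proof}

\subsection*{One-sided second differences}
Only the positive part of the second difference appears in the following version of Marchaud's inequality.

\begin{lemma}\label{l.marchaud}
Let $0<p\le1$, and let $v\in L^p(\R^n)$ be real-valued. For every $h\in\R^n$,
\[
\int_{\R^n}|v(x+h)-v(x)|^p\,dx\le C(p)\sum_{j=0}^\infty2^{-jp}\int_{\R^n}(D_{2^jh}v)_+^p\,dx\,.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $I(h)$, and put $I_\pm(h)=\int(D_hv)_\pm^p$. These are bounded functions of $h$. Let
\[
\mathcal Au(x)=\tfrac14u(x-h)+\tfrac12u(x)+\tfrac14u(x+h)\,.
\]
Then $\mathcal A(D_hv)=\frac14D_{2h}v$. Hence, by the concavity of $w\mapsto w^p$,
\[
\mathcal A\big((D_hv)_-^p\big)\le\big(\mathcal A((D_hv)_-)\big)^p\le\big(\mathcal A((D_hv)_+)\big)^p+4^{-p}(D_{2h}v)_-^p\,.
\]
Integration gives $I_-(h)\le3I_+(h)+4^{-p}I_-(2h)$, and so $I_-(h)\le3\sum_{j\ge0}4^{-jp}I_+(2^jh)$. The identity
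\[
2(v(x+h)-v(x))=v(x+2h)-v(x)+D_hv(x+h)
\]
gives $I(h)\le2^{-p}I(2h)+I_+(h)+I_-(h)$. The claim follows by iterating this inequality and inserting the bound for $I_-$.
\end{proof}

\section{The proof of Theorem \ref{t.strong}}\label{s.upper}

Throughout this section we fix $0<t<1$, $0<p\le1$ and $\gamma$ such that
\begin{equation}\label{e.exponents}
\beta=tp-n(1-p)>0\,,\qquad tp<\gamma<\min\{p,\beta+\tfrac12\}\,.
\end{equation}
Observe that $0<\beta<2p-1$, and in particular $2p>1$. For $\sigma>0$ we write
\[
\Omega(f,\sigma)=\int_G\int_G\min\bigg\{\Big(\frac{\sigma}{|x-y|}\Big)^{tp},\Big(\frac{\sigma}{|x-y|}\Big)^{\gamma}\bigg\}\frac{|f(x)-f(y)|^p}{|x-y|^n}\,dy\,dx\,.
\]
Theorem \ref{t.strong} is a consequence of the following estimate for the modulus of continuity.

\begin{proposition}\label{p.modulus}
Let $\emptyset\ne G\subset\R^n$ be open and $f\in W^{t,p}(G)$. Then $M_Gf$ is finite almost everywhere. If $v=M_Gf-|f|$ is extended by zero outside $G$, then $v\ge0$ almost everywhere, and
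\begin{align}
\int_{\{d\le\sigma\}}v^p\,dx&\lesssim\Omega(f,\sigma)\,,\qquad\sigma>0\,,\label{e.near}\\
\int_{\R^n}|v(x+h)-v(x)|^p\,dx&\lesssim\Omega(f,|h|)\,,\qquad h\ne0\,.\label{e.modulus}
\end{align}
\end{proposition}

Let us first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{t.strong}]
The condition $p>p_0(n,s)$ says that $n(1-p)<\min\{sp,1/2\}$. If $t<s$ is close enough to $s$, then $\beta>0$ and $\beta+1/2>sp$. Thus we can arrange \eqref{e.exponents} with $tp<sp<\gamma$. By Fubini's theorem,
\[
\int_0^\infty\sigma^{-sp}\,\Omega(f,\sigma)\,\frac{d\sigma}\sigma=\Big(\frac1{\gamma-sp}+\frac1{sp-tp}\Big)|f|^p_{W^{s,p}(G)}\,.
\]
It remains to integrate \eqref{e.near} against $\sigma^{-1-sp}\,d\sigma$ and \eqref{e.modulus} against $|h|^{-n-sp}\,dh$.
\end{proof}

The proof of the proposition requires two lemmas. Put $\kappa=1/100$. Suppose that $|x|<\kappa$, $1\le r\le2$, $0<\eta\le\kappa$, and that $e$ is a unit vector. For $|\lambda|\le5$ and $|\tau|\le\eta$, define
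\[
B_\tau^\lambda=B(x+\tau e,r_\tau)\,,\qquad r_\tau^2=r^2+2\tau(x\cdot e-\lambda)+\tau^2\,.
\]
Then $B_0^\lambda=B(x,r)$, $1/2<r_\tau<3$ and $B_\tau^\lambda\subset B(0,4)$. For every $y\in\R^n$,
\begin{equation}\label{e.pencil}
r_\tau^2-|y-x-\tau e|^2=r^2-|y-x|^2+2\tau(y\cdot e-\lambda)\,.
\end{equation}
So the spheres $\partial B_\tau^\lambda$ do not move within the hyperplane $\{y\cdot e=\lambda\}$. The first lemma shows that a bump near this hyperplane is hardly affected by a change of $\tau$.

\begin{lemma}\label{l.pencil}
Let $a\in C_c^\infty(B(z,\rho))$, where $|z|<5$ and $0<\rho\le1$, and assume that $|a|+\rho|\nabla a|\le m\rho^{-n}$. Put
\[
\Psi(\tau)=\fint_{B_\tau^\lambda}a\,,\qquad\mu=|z\cdot e-\lambda|\,,\qquad q=r^2-|z-x|^2\,,\qquad\alpha=\frac{\eta\mu}{\rho+\eta\mu+|q|}\,.
\]
Then
\[
|\Psi(0)-\Psi(\pm\eta)|\lesssim m(\eta+\alpha)\,,\qquad|2\Psi(0)-\Psi(\eta)-\Psi(-\eta)|\lesssim m(\eta+\alpha)^2\,.
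\]
\end{lemma}

\begin{proof}
We have $|\Psi|\lesssim m$. The function $\tau\mapsto|B_\tau^\lambda|^{-1}$ and its first two derivatives are bounded. On $B(z,\rho)$, the right-hand side of \eqref{e.pencil} differs from $q$ by at most $C_1(\rho+\eta\mu)$, with an absolute constant $C_1$. If $|q|>C_1(\rho+\eta\mu)$, it follows that $\int_{B_\tau^\lambda}a$ is independent of $\tau$. Then $|\Psi'|+|\Psi''|\lesssim m$, which proves the claim in this case.

Assume now that $|q|\le C_1(\rho+\eta\mu)$, so that $\alpha\simeq\min\{1,\eta\mu/\rho\}$. For $\phi\in C_c^\infty(B(z,\rho))$ and $w$ near zero, let $F_\phi(\tau,w)$ be the integral of $\phi$ over $B(x+\tau e,\varrho)$, where $\varrho^2=r_\tau^2+w$. In polar coordinates,
\[
\partial_wF_\phi=\tfrac12\varrho^{n-2}\int_{S^{n-1}}\phi(x+\tau e+\varrho\xi)\,d\xi\,.
\]
The integrand is supported in a set of measure $\lesssim\rho^{n-1}$. Hence
\[
|\partial_wF_\phi|\lesssim\rho^{n-1}\|\phi\|_\infty\,,\qquad|\partial_w^2F_\phi|\lesssim\rho^{n-1}(\|\phi\|_\infty+\|\nabla\phi\|_\infty)\,.
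\]
Put $\ell(y)=2(y\cdot e-\lambda)$. By \eqref{e.pencil}, the domain of integration is the set where $r^2-|y-x|^2+\tau\ell(y)+w>0$. Consequently $\partial_\tau F_\phi=\partial_wF_{\ell\phi}$, both sides being $(2\varrho)^{-1}$ times the surface integral of $\ell\phi$ over the boundary sphere. Thus $\partial_\tau^kF_a=\partial_w^kF_{\ell^ka}$ for $k=1,2$. Since $|\ell|+\rho|\nabla\ell|\lesssim\mu+\rho$ on $B(z,\rho)$, we obtain
\[
|\Psi^{(k)}|\lesssim m(1+\mu/\rho)^k\,,\qquad k=0,1,2\,.
\]
The differences of order $k=1,2$ are therefore bounded by a constant multiple of
\[
m\min\{1,\eta+\eta\mu/\rho\}^k\lesssim m(\eta+\alpha)^k\,.\qedhere
\]
\end{proof}

Next we consider radii of a fixed size. Let $0\le f\in W^{t,p}(G)$. By Lemma \ref{l.atoms} and scaling, $f$ is integrable on each ball contained in $G$. In particular, $M_Gf\ge f$ almost everywhere, and the radius $r=d(x)$ may be included in the definition of $M_Gf(x)$ if it is finite. For $R>0$ and $0<|h|\le\kappa R$, let $J_R(x)=\{r:R\le r<\min\{2R,d(x)\}\}$ and
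\begin{align*}
S_R(x)&=\sup_{r\in J_R(x)}|A_rf(x)-f(x)|\,,\\
T_{R,h}(x)&=\sup_{r\in J_R(x)}\big(2A_rf(x)-M_Gf(x+h)-M_Gf(x-h)\big)_+\,.
\end{align*}
An empty supremum is zero. These functions are measurable, since it suffices to use rational radii. We also put
\[
E_R=R^{tp}\int_G\int_{G\cap B(x,8R)}\frac{|f(x)-f(y)|^p}{|x-y|^{n+tp}}\,dy\,dx\,.
\]

\begin{lemma}\label{l.scale}
If $0<|h|\le\kappa R$, then
\begin{align}
\int_{\R^n}S_R^p\,dx+\int_{\{d>R\}}|D_hf|^p\,dx&\lesssim E_R\,,\label{e.S}\\
\int_{\R^n}T_{R,h}^p\,dx&\lesssim(|h|/R)^\gamma E_R\,.\label{e.T}
\end{align}
\end{lemma}

\begin{proof}
By scaling, let $R=1$. Cover $\R^n$ by balls $B(z,\kappa)$ such that the balls $B(z,4)$ have bounded overlap. By summation and translation, it suffices to estimate the integrals over $B(0,\kappa)$, with $|f|^p_{W^{t,p}(G\cap B(0,4))}$ in place of $E_1$. Replacing $G$ by $G\cap B(0,4)$ does not change $J_1(x)$ for $|x|<\kappa$, and it can only increase $T_{1,h}(x)$. So we assume that $G\subset B(0,4)$.

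Let $U$ be the union of all balls in $G$ with radii at least $1/2$. If $U$ is empty, there is nothing to prove. Otherwise we write $f=c+\sum a_i$ on $U$ by Lemma \ref{l.atoms}. If $r\in J_1(x)$, then $x,x\pm h\in B(x,r)\subset U$. Hence $S_1(x)\lesssim\int_U|f-c|+|f(x)-c|$, and \eqref{e.S} follows from \eqref{e.poincare}.

To prove \eqref{e.T}, write $h=\eta e$ with $\eta=|h|$, and fix $|x|<\kappa$ and $r\in J_1(x)$. Put
\[
\lambda_i=z_i\cdot e\,,\qquad q_i=r^2-|z_i-x|^2\,,\qquad
\alpha_i(\lambda)=\frac{\eta|\lambda-\lambda_i|}{\rho_i+\eta|\lambda-\lambda_i|+|q_i|}\,.
\]
Note that $\alpha_i(\lambda)\in[0,1]$ is an increasing function of $|\lambda-\lambda_i|$.

\smallskip
\noindent\textbf{The balancing hyperplane.}
The two sums
\[
L_-(\lambda)=\sum_{\lambda_i<\lambda}m_i^p\alpha_i(\lambda)^{2p}\,,\qquad L_+(\lambda)=\sum_{\lambda_i>\lambda}m_i^p\alpha_i(\lambda)^{2p}
\]
are continuous in $\lambda$, because $\alpha_i(\lambda_i)=0$ and $\sum m_i^p<\infty$. As $L_-(-5)=0=L_+(5)$, they are equal at some $\lambda^*\in[-5,5]$.

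For a pair with $\lambda_i<\lambda_j$, let $\mu=\lambda_j-\lambda_i$, $\rho=\min\{\rho_i,\rho_j\}$, $\rho'=\max\{\rho_i,\rho_j\}$, and
\[
K_{ij}(x)=\frac{\eta\mu}{\rho+\eta\mu}\cdot\frac{\eta\mu}{\rho'+\eta\mu+\big||x-z_i|^2-|x-z_j|^2\big|}\,.
\]
Suppose that $\lambda_i<\lambda^*<\lambda_j$. Then both $|\lambda^*-\lambda_i|$ and $|\lambda^*-\lambda_j|$ are at most $\mu$, and
\[
(\rho_i+\eta\mu+|q_i|)(\rho_j+\eta\mu+|q_j|)\ge(\rho+\eta\mu)(\rho'+\eta\mu+|q_i-q_j|)\,.
\]
Hence $\alpha_i(\lambda^*)\alpha_j(\lambda^*)\le K_{ij}(x)$. It follows that
\begin{equation}\label{e.balance}
\sum_im_i^p\alpha_i(\lambda^*)^{2p}=2\big(L_-(\lambda^*)L_+(\lambda^*)\big)^{1/2}\le2W(x)\,,
\end{equation}
where
\[
W(x)=\Big(\sum_{\lambda_i<\lambda_j}m_i^pm_j^pK_{ij}(x)^{2p}\Big)^{1/2}\,.
\]
The function $W$ does not depend on $r$.

On each line parallel to $e$, the function $|x-z_i|^2-|x-z_j|^2$ is affine with slope $2\mu$. Since $2p>1$, integration along these lines gives
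\[
\int_{B(0,\kappa)}K_{ij}^{2p}\,dx\lesssim\eta\Big(\frac{\eta\mu}{\rho+\eta\mu}\Big)^{2p}\Big(\frac{\eta\mu}{\rho'+\eta\mu}\Big)^{2p-1}\lesssim\eta^{1+2\beta}(\rho_i\rho_j)^{-\beta}\,.
\]
In the last step we used $\mu\le10$ and $0<\beta<2p-1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.W}
\int_{B(0,\kappa)}W\,dx\lesssim\eta^{\beta+1/2}\sum_im_i^p\rho_i^{-\beta}\,.
\end{equation}

\smallskip
\noindent\textbf{The effect of the boundary.}
Define
\[
\lambda_\pm=x\cdot e\pm\frac{r^2+\eta^2-d(x\pm h)^2}{2\eta}\,.
\]
The ball $B_\eta^\lambda$ is contained in $G$ if $\lambda\ge\lambda_+$, and $B_{-\eta}^\lambda$ is contained in $G$ if $\lambda\le\lambda_-$. Such balls lie in $U$. Since $d(x\pm h)\ge r-\eta$, we have $\lambda_+\le3$ and $\lambda_-\ge-3$.

The function
\[
g_i(y)=d(y)^2-|y-z_i|^2=\inf_{w\notin G}\big(|y-w|^2-|y-z_i|^2\big)
\]
is concave, being an infimum of affine functions, and $|g_i|\le36$ on $B(0,1)$. Let $V_i(x)$ be the length of the interval $g_i([x-h,x+h])$, and put
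\[
\theta_i(x)=\frac{V_i(x)}{\rho_i+V_i(x)+|g_i(x)|}\,.
\]
This function is also independent of $r$. We claim that
\begin{equation}\label{e.claim}
\alpha_i(\lambda_+)\le2\theta_i(x)\quad\text{and}\quad\alpha_i(\lambda_-)\le2\theta_i(x)\qquad\text{if }\lambda_i\le\lambda_+\text{ or }\lambda_i\ge\lambda_-\,.
\end{equation}
Indeed, $q_i\le g_i(x)$, and a direct computation gives
\[
g_i(x\pm h)=q_i\pm2\eta(\lambda_i-\lambda_\pm)\,.
\]
Under the assumption in \eqref{e.claim}, one of these two values is at most $q_i$. Hence $q_i\in g_i([x-h,x+h])$. This implies that $\eta|\lambda_i-\lambda_\pm|\le V_i(x)$ and $|g_i(x)|\le|q_i|+V_i(x)$, and the claim follows.

Let $\Lambda_i(w)=\int_0^w(\rho_i+|u|)^{-1}\,du$. Every $u\in g_i([x-h,x+h])$ satisfies $|u|\le|g_i(x)|+V_i(x)$. So $\theta_i(x)$ is at most the variation of $\Lambda_i\circ g_i$ on $[x-h,x+h]$. By concavity, each chord of $B(0,1)$ splits into at most two segments on which $g_i$ is monotone. The variation of $\Lambda_i\circ g_i$ on the chord is thus at most $4\log(1+36/\rho_i)$. By H\"older's inequality and integration along the chords parallel to $e$,
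\begin{equation}\label{e.theta}
\int_{B(0,\kappa)}\theta_i^p\,dx\lesssim\big(\eta\log(1+36/\rho_i)\big)^p\lesssim\eta^p\rho_i^{-\beta}\,.
\end{equation}

We now estimate $\Delta=2A_rf(x)-M_Gf(x+h)-M_Gf(x-h)$ in two cases. The constant $c$ cancels in both of them.

\smallskip
\noindent\textbf{Case $\lambda_+\le\lambda_-$.}
Let $\lambda$ be the point of $[\lambda_+,\lambda_-]$ nearest to $\lambda^*$. Then $|\lambda|\le5$, and we have $\alpha_i(\lambda)\le\max\{\alpha_i(\lambda^*),2\theta_i(x)\}$ for all $i$. To see this, suppose that $\lambda=\lambda_+>\lambda^*$. Monotonicity applies if $\lambda_i>\lambda_+$, and \eqref{e.claim} applies otherwise. The case $\lambda=\lambda_-<\lambda^*$ is symmetric, and the case $\lambda=\lambda^*$ is trivial. Both balls $B_{\pm\eta}^\lambda$ lie in $U$, so Lemma \ref{l.pencil} gives
\[
\Delta\le2\fint_{B(x,r)}f-\fint_{B_\eta^\lambda}f-\fint_{B_{-\eta}^\lambda}f\lesssim\sum_im_i\big(\eta+\theta_i(x)+\alpha_i(\lambda^*)^2\big)\,.
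\]

\smallskip
\noindent\textbf{Case $\lambda_-<\lambda_+$.}
Now $|\lambda_\pm|\le3$, and \eqref{e.claim} applies to every $i$. The first estimate of Lemma \ref{l.pencil} gives
\[
\Delta\le\Big(\fint_{B(x,r)}f-\fint_{B_\eta^{\lambda_+}}f\Big)+\Big(\fint_{B(x,r)}f-\fint_{B_{-\eta}^{\lambda_-}}f\Big)\lesssim\sum_im_i\big(\eta+\theta_i(x)\big)\,.
\]

\smallskip
Combining the two cases with \eqref{e.balance} and taking the supremum over $r$, we find that
\[
T_{1,h}(x)^p\lesssim\sum_im_i^p\big(\eta^p+\theta_i(x)^p\big)+W(x)\,.
\]
By \eqref{e.W}, \eqref{e.theta} and \eqref{e.atoms}, the integral of the right-hand side over $B(0,\kappa)$ is at most a constant multiple of $(\eta^p+\eta^{\beta+1/2})|f|^p_{W^{t,p}(U)}$. In view of \eqref{e.exponents}, this proves \eqref{e.T}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.modulus}]
Since $\Omega(|f|,\sigma)\le\Omega(f,\sigma)$, we may assume that $f\ge0$. We have already seen that $v\ge0$ almost everywhere. In this proof $R$ runs through the numbers $2^k$, $k\in\Z$. As $0<tp<\gamma$, summing geometric series under the integral sign shows that
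\begin{equation}\label{e.sum}
\sum_R\min\{1,(\sigma/R)^\gamma\}E_R\lesssim\Omega(f,\sigma)\le\sigma^{tp}|f|^p_{W^{t,p}(G)}<\infty\,.
\end{equation}
Each radius $r<d(x)$ belongs to some $J_R(x)$. Hence $v^p\le\sum_{R<\sigma}S_R^p$ on $\{d\le\sigma\}$, and \eqref{e.near} follows from \eqref{e.S} and \eqref{e.sum}.

If $G\ne\R^n$, this shows that $M_Gf$ is finite almost everywhere. If $G=\R^n$, then \eqref{e.poincare} and $f\in L^p$ show that the integrals of $f$ over unit balls are uniformly bounded. Thus $Mf$ is finite at the Lebesgue points of $f$.

The functions $M_{G\cap B(0,k)}f$ increase to $M_Gf$ as $k\to\infty$. By Fatou's lemma, it is enough to prove \eqref{e.modulus} for bounded $G$. In that case $v\in L^p(\R^n)$ by \eqref{e.near}.

Fix $h\ne0$, and let $R_0$ be the least $R$ with $\kappa R\ge|h|$. For almost every $x\notin G$ we have $D_hv(x)\le0$. For almost every $x\in G$, the number $D_hv(x)$ is the supremum over $r<d(x)$ of
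\[
2\big(A_rf(x)-f(x)\big)-v(x+h)-v(x-h)\,.
\]
Let $r\in J_R(x)$. If $R<R_0$, this expression is at most $2S_R(x)$. If $R\ge R_0$, then $d(x)>R_0$ and the expression is at most $T_{R,h}(x)+|D_hf(x)|$. Therefore
\[
(D_hv)_+^p\le2\sum_{R<R_0}S_R^p+\sum_{R\ge R_0}T_{R,h}^p+\chi_{\{d>R_0\}}|D_hf|^p
\]
almost everywhere. Lemma \ref{l.scale} and \eqref{e.sum} give $\int(D_hv)_+^p\lesssim\Omega(f,|h|)$. Finally, we have $\Omega(f,2^j|h|)\le2^{j\gamma}\Omega(f,|h|)$ for $j\ge0$, and $\gamma<p$. Hence \eqref{e.modulus} follows from Lemma \ref{l.marchaud}.
\end{proof}

\section{The proof of Theorem \ref{t.main}}\label{s.lower}

It remains to construct counterexamples when $p\le p_0(n,s)$. We first show that it suffices to do so for perturbations of a constant function on $\R^n$.

\begin{lemma}\label{l.transfer}
Let $0<s<1$ and $0<p\le1$. Suppose that condition \textup{(C)} holds for some non-empty open set $G$, with a constant $C_0$. Then
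\begin{equation}\label{e.transfer}
|M(1+g)|^p_{W^{s,p}(\R^n)}\le C_0|g|^p_{W^{s,p}(\R^n)}
\end{equation}
whenever $g\in C_c^\infty(\R^n)$ and $g\ge-1$.
\end{lemma}

\begin{proof}
After a translation and a dilation, $B(0,3)\subset G$. Fix $\psi\in C_c^\infty(B(0,3))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,2)$. Take $L$ so large that $g$ is supported in $B_L=B(0,L/4)$. For $0<\varepsilon<1/L$, put
\[
\Gamma=\varepsilon L\Z^n\cap B(0,1)\,,\qquad f(y)=\psi(y)+\sum_{z\in\Gamma}g\Big(\frac{y-z}\varepsilon\Big)\,.
\]
Then $0\le f\in C_c^\infty(G)$. Write $u=M(1+g)$, and let $z\in\Gamma$ and $x\in B_L$.

If $r\le L/2$, then $B(z+\varepsilon x,\varepsilon r)\subset B(0,2)$ and $A_{\varepsilon r}f(z+\varepsilon x)=A_r(1+g)(x)$. If $r\ge L/2$, then this ball meets the supports of $\lesssim(r/L)^n$ copies of $g$. So for such radii both averages, when defined, are at most $1+\xi_L$, where $\xi_L=C(n)L^{-n}\|g\|_1$. For $r=L/2$ they are also at least $1-\xi_L$. It follows that
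\[
|M_Gf(z+\varepsilon x)-u(x)|\le2\xi_L\,.
\]
The balls $z+\varepsilon B_L$ are disjoint. With $N_\varepsilon=\varepsilon^{n-sp}\#\Gamma$, condition (C) therefore gives
\[
N_\varepsilon\int_{B_L}\int_{B_L}\frac{(|u(x)-u(y)|-4\xi_L)_+^p}{|x-y|^{n+sp}}\,dy\,dx
\le C_0\big(|\psi|^p_{W^{s,p}(\R^n)}+N_\varepsilon|g|^p_{W^{s,p}(\R^n)}\big)\,.
\]
Here $N_\varepsilon\simeq L^{-n}\varepsilon^{-sp}$. We divide by $N_\varepsilon$, let $\varepsilon\to0$, and then let $L\to\infty$.
\end{proof}

The main counterexample places bumps on a Cantor set of dimension $1/2$ that has many distinct sums at every scale. Put $L_k=16\cdot4^k$ and fix $N\ge1$. Let $\mathcal I_N$ consist of the interval $[0,L_N]$. For $k=N,\dots,1$ and each $I=[u,u+L_k]\in\mathcal I_k$, choose $X_I,Y_I\in\{0,1,\dots,4^k\}$ and define the children of $I$ by
\[
I'=u+X_I+[0,L_k/4]\,,\qquad I''=u-Y_I+[3L_k/4,L_k]\,.
\]
These children form $\mathcal I_{k-1}$. Let $Z\subset\Z$ be the set of left endpoints of the intervals in $\mathcal I_0$, so that $\#Z=2^N$. For $I\in\mathcal I_k$, $k\ge1$, put
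\[
\Sigma_I=\{a+b:a\in Z\cap I',\ b\in Z\cap I''\}\,.
\]
The interval $u+(5L_k/16,11L_k/16)$ does not meet $Z$, and $\frac12\Sigma_I\subset u+[11L_k/32,21L_k/32]$. Hence
\begin{equation}\label{e.gap}
\dist(\zeta/2,Z)\ge L_k/32\,,\qquad\zeta\in\Sigma_I\,.
\end{equation}
The next lemma is a second moment argument, in the spirit of Mattila's lower bounds for projections \cite{Ma}.

\begin{lemma}\label{l.sums}
The numbers $X_I$ and $Y_I$ can be chosen so that
\[
\sum_{k=1}^N2^{-k}\sum_{I\in\mathcal I_k}\#\Sigma_I\ge2^{N-2}\log N\,.
\]
\end{lemma}

\begin{proof}
Choose all these numbers independently and uniformly at random, labelling the intervals and the points of $Z$ by their places in the binary tree. Fix $I\in\mathcal I_k$. Let $\mathcal E$ be the number of quadruples with $a,a'\in Z\cap I'$, $b,b'\in Z\cap I''$ and $a+b=a'+b'$.

To each quadruple of labels assign the least $j\in\{0,\dots,k-1\}$ such that $a,a'$ lie in a common interval of $\mathcal I_j$, and so do $b,b'$. At most $4^{k-1}4^j$ quadruples receive the value $j$. If $j\ge1$, then one of the two pairs is split between the children of some $J\in\mathcal I_j$. In that case $a+b-a'-b'$ is $\pm X_J$ plus a variable independent of $X_J$, so it vanishes with probability at most $4^{-j}$. This bound is trivial for $j=0$. Thus $\mathbb E\,\mathcal E\le k4^{k-1}$.

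By the Cauchy--Schwarz inequality, $\#\Sigma_I\ge16^{k-1}/\mathcal E$. Jensen's inequality now gives $\mathbb E\,\#\Sigma_I\ge4^{k-1}/k$. Since $\#\mathcal I_k=2^{N-k}$, the expectation of the sum in the lemma is at least $2^{N-2}\sum_{k\le N}1/k$.
\end{proof}

\begin{proposition}\label{p.counter}
Let $n\ge2$, $0<s<1$ and $0<p\le1-1/(2n)$. For all large $N$, there is $g\in C_c^\infty(\R^n)$ with $g\ge-1$ such that
\[
|g|^p_{W^{s,p}(\R^n)}\lesssim2^N\,,\qquad|M(1+g)|^p_{W^{s,p}(\R^n)}\gtrsim2^N\log N\,.
\]
\end{proposition}

\begin{proof}
Fix $H=H(n)>2$ such that $(1+2/H)^{-n}\ge0.9$ and $(1-2/H)^{-n}\le1.1$. Put $c_0=1/(200H)$ and $\rho=c_0/10$. Choose a radial function $\varphi\in C_c^\infty(B(0,\rho))$ with $|\varphi|\le1$ and $\int\varphi=0$, which is non-positive and not identically zero outside $B(0,\rho/2)$. The function
\[
\Phi(w)=\int_{\{y_1<w\}}\varphi(y)\,dy
\]
then has a positive maximum $m=\Phi(w_0)$, where $|w_0|<\rho$. Fix $0<\varepsilon<1/16$ such that $\Phi\ge0.9m$ on $[w_0-2\varepsilon,w_0+2\varepsilon]$. All these choices depend only on $n$.

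If $|x-z|=\ell\ge1$, then comparing the ball with a half-space gives, uniformly in $r>0$,
\begin{equation}\label{e.flat}
\int_{B(x,r)}\varphi(y-z)\,dy=\Phi(r-\ell)+O(1/\ell)\,.
\end{equation}
Moreover, this integral is zero if $|r-\ell|\ge\rho$.

With $Z$ from Lemma \ref{l.sums}, define
\[
g(y)=\sum_{a\in Z}\varphi(y-ae_1)\,.
\]
The supports are disjoint, so $g\ge-1$. Also $|g|^p_{W^{s,p}(\R^n)}\le2^N|\varphi|^p_{W^{s,p}(\R^n)}$.

Write $x=(x_1,x')\in\R\times\R^{n-1}$ and $\ell_a(x)=|x-ae_1|$. Let $I\in\mathcal I_k$ and $\zeta\in\Sigma_I$, where $k\ge k_0(n)$ is large. Suppose that $|x_1-\zeta/2|\le1/2$ and $|x'|\le3HL_k$. By \eqref{e.gap}, $\dist(x_1,Z)\ge L_k/64$. The derivative of $w\mapsto(w^2+|x'|^2)^{1/2}$ lies in $[c_0,1]$ for $w\ge L_k/64$. Hence, for $a,a'\in Z$,
\begin{equation}\label{e.bilip}
c_0\big||x_1-a|-|x_1-a'|\big|\le|\ell_a(x)-\ell_{a'}(x)|\le\big||x_1-a|-|x_1-a'|\big|\,.
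\end{equation}
Put $P(k,\zeta)=\{x:|x_1-\zeta/2|<\varepsilon,\ HL_k\le|x'|\le2HL_k\}$, and fix $x\in P(k,\zeta)$.

\smallskip
\noindent\textbf{A lower bound at $x$.}
Write $\zeta=a+b$ with $a\in Z\cap I'$ and $b\in Z\cap I''$, and take $r=\ell_a(x)+w_0$. By \eqref{e.bilip}, $|\ell_a(x)-\ell_b(x)|<2\varepsilon$. Any other $a'\in Z$ lies on the same side of $x_1$ as $a$ or $b$, so $|x_1-a'|$ differs from $|x_1-a|$ by at least $1-2\varepsilon$. Thus $|r-\ell_{a'}(x)|>\rho$, and the bump at $a'$ contributes nothing. By \eqref{e.flat}, $\int_{B(x,r)}g\ge1.7m$ if $k_0$ is large. Since $r\le|x'|+L_k+1\le(1+2/H)|x'|$, we get
\[
M(1+g)(x)\ge1+\frac{1.5\,m}{|B(0,1)|\,|x'|^n}\,.
\]

\smallskip
\noindent\textbf{An upper bound near $x$.}
Let $|y_1-\zeta/2-1/4|<1/16$ and $|y'-x'|<1$. Then $\dist(2y_1,\Z)\ge3/8$, so the numbers $|y_1-a|$, $a\in Z$, are $3/8$-separated. By \eqref{e.bilip}, applied at $y$, the numbers $\ell_a(y)$ are more than $2\rho$ apart. Thus at most one bump contributes to $\int_{B(y,r)}g$, and this can happen only if $r\ge|y'|-\rho\ge(1-2/H)|x'|$. By \eqref{e.flat}, the integral is at most $1.1m$ if $k_0$ is large. Hence
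\[
M(1+g)(y)\le1+\frac{1.3\,m}{|B(0,1)|\,|x'|^n}\,.
\]

\smallskip
We have shown that $M(1+g)(x)-M(1+g)(y)\gtrsim4^{-kn}$ for all $y$ in a subset of $B(x,2)$ with measure $\simeq1$. The sets $P(k,\zeta)$ are pairwise disjoint and have measure $\simeq4^{k(n-1)}$. Since $n-1-np\ge-1/2$, we obtain
\[
|M(1+g)|^p_{W^{s,p}(\R^n)}\gtrsim\sum_{k=k_0}^N\sum_{I\in\mathcal I_k}4^{k(n-1-np)}\#\Sigma_I\ge\sum_{k=k_0}^N2^{-k}\sum_{I\in\mathcal I_k}\#\Sigma_I\,.
\]
As $\#\Sigma_I\le4^{k-1}$, each index $k<k_0$ contributes at most $2^{N-2}$ to the sum in Lemma \ref{l.sums}. So the last expression is at least $2^{N-2}(\log N-k_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Assume (A). If $p\le1$, then (B) follows from Theorem \ref{t.strong}, since $M_Gf=|f|+v$ on $G$. If $p>1$, then (B) is \cite[Theorem 1.1]{LV}, recalled in \eqref{e.main}; the case $G=\R^n$ follows from that of the balls $B(0,k)$ by Fatou's lemma. It is clear that (B) implies (C).

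Suppose that (C) holds and $p\le p_0(n,s)$. Then \eqref{e.transfer} holds. If $p\le n/(n+s)$, take a non-zero function $0\le g\in C_c^\infty(\R^n)$. We have $M(1+g)=1+Mg$, and $Mg(x)\simeq|x|^{-n}$ for large $|x|$, with constants depending on $g$. Hence there is $\Lambda>1$ such that $Mg(y)\le Mg(x)/2$ whenever $|x|>\Lambda$ and $|y|>\Lambda|x|$. It follows that
\[
|M(1+g)|^p_{W^{s,p}(\R^n)}\gtrsim\int_{|x|>\Lambda}|x|^{-np-sp}\,dx=\infty\,,
\]
which contradicts \eqref{e.transfer}. In the remaining case $n/(n+s)<p\le1-1/(2n)$. This forces $n\ge2$, and Proposition \ref{p.counter} contradicts \eqref{e.transfer} for large $N$. Thus (C) implies (A).
\end{proof}

\section{Application to Sobolev and Besov spaces}\label{s.app}

In this section $G$ is a non-empty open set, $0<s<1$ and $p_0(n,s)<p\le1$. We choose $t$ and $\gamma$ with $tp<sp<\gamma$ as in the proof of Theorem \ref{t.strong}. The space $W^{s,p}(G)$ carries the quasinorm $\|f\|_{L^p(G)}+|f|_{W^{s,p}(G)}$. In contrast to the seminorm estimate, boundedness in this quasinorm depends on $G$.

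\begin{corollary}
The operator $M_G$ is bounded on $W^{s,p}(G)$ if and only if $\sup_Gd<\infty$. In this case it is also continuous on $W^{s,p}(G)$.
\end{corollary}

\begin{proof}
If $d$ is bounded, then Theorem \ref{t.strong} gives boundedness. Conversely, let $d(x_0)\ge4L$ with $L>2$, and let $f$ be a translate to $B(x_0,1)$ of a fixed non-negative bump. Then $M_Gf(x)\gtrsim|x-x_0|^{-n}$ for $2\le|x-x_0|\le L$. Hence $\|M_Gf\|_{L^p(G)}^p\gtrsim\log(L/2)$, and $M_G$ is unbounded if $d$ is.

Let $d$ be bounded, and let $f_j\to f$ in $W^{s,p}(G)$. Then $|M_Gf_j-M_Gf|\le M_G(f_j-f)\to0$ in $L^p(G)$. So, for each $\varepsilon>0$, the part of $|M_Gf_j-M_Gf|^p_{W^{s,p}(G)}$ where $|x-y|\ge\varepsilon$ tends to zero. Integrating \eqref{e.modulus} over $|h|<\varepsilon$ bounds the remaining part by a constant multiple of $Q_\varepsilon(f_j)+Q_\varepsilon(f)$, where
\[
Q_\varepsilon(f)=\int_G\int_G\min\Big\{1,\frac{\varepsilon}{|x-y|}\Big\}^{\gamma-sp}\,\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\,dx\,.
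\]
Now $Q_\varepsilon(f_j)\le Q_\varepsilon(f)+|f_j-f|^p_{W^{s,p}(G)}$, and $Q_\varepsilon(f)\to0$ as $\varepsilon\to0$ by dominated convergence.
\end{proof}

For $0<q\le\infty$, define the intrinsic Besov seminorm $|f|_{B^s_{pq}(G)}$ as the quasinorm of $\sigma^{-s}\omega(f,\sigma)$ in $L^q((0,\infty),d\sigma/\sigma)$, where
\[
\omega(f,\sigma)^p=\sigma^{-n}\int_G\int_{G\cap B(x,\sigma)}|f(x)-f(y)|^p\,dy\,dx\,.
\]

\begin{corollary}
Let $0<q\le\infty$. If $f\in L^p(G)$ and $|f|_{B^s_{pq}(G)}<\infty$, then
\[
|M_Gf|_{B^s_{pq}(G)}\le C(n,p,q,s)\,|f|_{B^s_{pq}(G)}\,.
\]
\end{corollary}

\begin{proof}
Splitting the integral in $\Omega(f,\sigma)$ according to the dyadic size of $|x-y|/\sigma$, we get
\[
\sigma^{-sp}\Omega(f,\sigma)\lesssim\sum_{j\in\Z}\min\{2^{j(s-t)p},2^{-j(\gamma-sp)}\}\,(2^j\sigma)^{-sp}\omega(f,2^j\sigma)^p\,.
\]
The coefficients decay geometrically in both directions. Hence the quasinorm of the left-hand side in $L^{q/p}(d\sigma/\sigma)$ is at most $C|f|^p_{B^s_{pq}(G)}$. In particular, $\Omega(f,\sigma)$ is finite for some $\sigma$, and so $f\in W^{t,p}(G)$. By \eqref{e.modulus} and the monotonicity of $\Omega(f,\cdot)$,
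\[
\omega(M_Gf,\sigma)^p\le\omega(f,\sigma)^p+C\,\Omega(f,\sigma)\,,
\]
and the claim follows.
\end{proof}

\end{document}
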